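\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\rk}{\mathrm R}
\newcommand{\srk}{\mathrm R_{\mathrm s}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\title{Comon's conjecture holds up to a constant factor\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

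\begin{document}
\maketitle

\begin{abstract}
We prove that the symmetric rank of a symmetric $3\times\dots\times3$ tensor of any order is at most $31$ times its rank over $\CC$, and at most $406$ times its rank over $\RR$. Up to a constant factor, both ranks are given by one geometric invariant of the apolar ideal. The main tool is a lower bound on tensor rank, valid in every dimension, obtained by iterating the substitution method along a nonreduced scheme.
\end{abstract}

\section{Introduction}

Let $\FF\in\{\RR,\CC\}$, and let $T\in(\FF^n)^{\otimes d}$ be \emph{symmetric}, that is, invariant under permutations of the factors. Its \emph{rank} $\rk_\FF(T)$ is the least number of tensors $v_1\otimes\dots\otimes v_d$ that sum to $T$. Its \emph{symmetric rank} $\rk_{\mathrm s,\FF}(T)$ is the least number of tensors $\lambda v^{\otimes d}$ that sum to $T$. Comon's conjecture asserted that the two numbers agree.

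Equality holds in several special situations~\cite{CGLM}. Over $\CC$ these include tensors of rank at most $d$~\cite{ZHQ}, tensors whose rank exceeds their flattening rank by at most one~\cite{Friedland}, cubic surfaces~\cite{Seigal}, and elementary symmetric polynomials~\cite{HJKKS}.

In general the conjecture is false. Shitov proposed a method for building counterexamples in~\cite{Shitov18} (see also the erratum~\cite{Draisma}), and it was carried out in~\cite{Shitov20,WS,Shitov24}. Lovitz~\cite{Lovitz} found a $27\times27\times27$ counterexample with ranks $55$ and $56$. Li then obtained gaps two and three from direct sums of this tensor~\cite{Li1}, and a real Hankel counterexample of order four~\cite{Li2}.

It is therefore natural to ask how much can be saved by giving up symmetry. The polarization identity bounds the ratio of the two ranks by $2^{d-1}$. For $n=3$ and $\FF=\CC$ one can do better by combining~\cite{ZHQ} with the theorem of De Paris~\cite{DeParis} that every symmetric $T\in(\CC^3)^{\otimes d}$ satisfies
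\begin{equation}\label{eq:deparis}
\rk_{\mathrm s,\CC}(T)\le\frac{d^2+6d+1}{4}.
\end{equation}
The resulting bound still grows with $d$. To our knowledge, no bound independent of the order was available in any dimension $n\ge3$. Table~\ref{tab} collects these bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llcc@{}}
\toprule
Source & Tensors covered & Field & Bound on $\srk/\rk$\\
\midrule
Polarization & all & $\RR,\CC$ & $2^{d-1}$\\
Zhang--Huang--Qi \cite{ZHQ} & rank at most $d$ & $\CC$ & $1$\\
Seigal \cite{Seigal} & $n\le4$, $d=3$ & $\CC$ & $1$\\
\cite{ZHQ} and \eqref{eq:deparis} & $n=3$, all $d$ & $\CC$ & $(d+5)/4$\\
Theorem~\ref{thm:main} & $n=3$, all $d$ & $\CC$ & $31$\\
Theorem~\ref{thm:main} & $n=3$, all $d$ & $\RR$ & $406$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the ratio of symmetric rank to rank.}\label{tab}
\end{table}

Our main result removes the dependence on the order in dimension three. It needs no assumption of genericity or of small rank.

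\begin{theorem}\label{thm:main}
Let $d\ge1$. Every symmetric tensor $T\in(\CC^3)^{\otimes d}$ satisfies
\[
\rk_{\mathrm s,\CC}(T)\le31\,\rk_\CC(T),
\]
and every symmetric tensor $T\in(\RR^3)^{\otimes d}$ satisfies
\[
\rk_{\mathrm s,\RR}(T)\le406\,\rk_\RR(T).
\]
\end{theorem}

The proof also determines both ranks up to a constant factor (Corollary~\ref{cor:formula}). We have not optimized the constants, and $31$ improves on $(d+5)/4$ only for $d\ge120$. The theorem falls short of two natural goals. We do not decide whether the ranks are equal for $n=3$, and we do not prove that their ratio is bounded for fixed $n\ge4$.

\subsection{Methods and technical contribution}

No lower bound that also holds for border rank can prove Theorem~\ref{thm:main}. The tensor corresponding to $x^{d-1}y$ has border rank $2$ and symmetric rank $d$. Its symmetric rank is large because it is supported on a nonreduced scheme, so we need a lower bound on ordinary rank that detects nilpotents.

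For symmetric rank, such bounds were given by Buczy\'nski and Teitler~\cite{BT} and by Carlini et al.~\cite{CCCGW}. Their proofs use the fact that the ideal of a symmetric decomposition is radical. Our main technical result, Theorem~\ref{thm:lower}, gives bounds of this kind for arbitrary decompositions. It rests on the substitution method~\cite{HK}, which also underlies~\cite{Shitov18,Lovitz}. We use substitution to remove the nilpotent part of a space of derivatives of $T$, which deletes terms from the decomposition. Contracting a few more tensor factors brings the nilpotent part back, so it can be removed again. The number of rounds is proportional to the order.

We apply this to the plane scheme $X$ cut out by the forms of degree $\lceil d/3\rceil$ that annihilate $T$. Let $R$ be the rank of $T$. If $R$ is at least a constant times $d^2$, the theorem follows from a bound on the maximal symmetric rank. Otherwise we show that, apart from at most $4R$ reduced points, $X$ lies on a \emph{reduced} curve of degree $O(R/d)$. The curve and the points then carry a symmetric decomposition with $O(R)$ terms. Curves through apolar schemes were used to bound symmetric rank by Ballico and Bernardi~\cite{BB}. What is new here is that the ordinary rank controls the degree of the curve.

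Over $\RR$ the curve must also have enough real points. This requires a second lower bound (Lemma~\ref{lem:definite}), which adapts a nonzerodivisor argument of Han et al.~\cite{HJKKS}.

\section{Preliminaries}

Throughout, $V$ is a finite-dimensional vector space over $\FF$, and $T$ is a nonzero element of the space $S^dV\subseteq V^{\otimes d}$ of symmetric tensors. We write $R=\rk_\FF(T)$ and $\srk(T)=\rk_{\mathrm s,\FF}(T)$. All forms and schemes are defined over $\FF$.

\subsection{Tensors and apolarity}

Let $S=\bigoplus_tS_t$ be the ring of polynomial functions on $V$. We pair $S_t$ with $S^tV$ by $\langle f,v^{\otimes t}\rangle=f(v)$. For $f\in S_t$ with $t\le d$, define $f\circ T\in S^{d-t}V$ by
\[
\langle g,f\circ T\rangle=\langle fg,T\rangle,
\]
and put $f\circ T=0$ for $t>d$. A linear form acts by contracting one tensor factor. The \emph{apolar ideal} is $\Ann(T)=\{f:f\circ T=0\}$, and we set $A=S/\Ann(T)$.

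For a closed subscheme $Y\subseteq\PP(V)=\operatorname{Proj}S$, let $I(Y)$ be its saturated ideal. Its Hilbert function $H_Y(t)=\dim(S/I(Y))_t$ is nondecreasing. We write $\VV(\cdot)$ for the scheme defined by a set of forms.

\begin{lemma}\label{lem:apolarity}
Let $Y$ be reduced, with Zariski dense $\FF$-points. If $I(Y)_d\subseteq\Ann(T)$, then $\srk(T)\le H_Y(d)$.
\end{lemma}

\begin{proof}
The span of the tensors $v^{\otimes d}$ with $[v]\in Y(\FF)$ has annihilator $I(Y)_d$. So it contains $T$ and has dimension $H_Y(d)$. Choose a basis among these tensors.
\end{proof}

\subsection{The substitution method}

For $0\le t\le d$ and a subspace $E\subseteq A_t$, let $r(E)$ be the least number of rank-one tensors in $V^{\otimes(d-t)}$ whose span contains $E\circ T$. These tensors need not be symmetric. We have $r(A_0)=R$ and $r(E)\ge\dim E$.

\begin{lemma}\label{lem:substitution}
Let $E\subseteq A_t$ be a subspace.
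\begin{enumerate}
\item If $t+\gamma\le d$, then $r(S_\gamma E)\le r(E)$.
\item Every subspace $K\subseteq E$ has a complement $E'$ in $E$ with $r(E')\le r(E)-\dim K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every contraction of the first factor of $v_1\otimes v_2\otimes\cdots$ is a multiple of $v_2\otimes\cdots$. This gives (i).

For (ii), let $W\supseteq E\circ T$ have a basis of $r(E)$ rank-one tensors. Some $r(E)-\dim K$ of them span a complement $W'$ of $K\circ T$ in $W$. Take $E'=\{f\in E:f\circ T\in W'\}$.
\end{proof}

By (i) we have $\dim A_t\le R$, and hence
\begin{equation}\label{eq:flattening}
H_Y(t)\le R\qquad\text{whenever }\Ann(T)_t\subseteq I(Y).
\end{equation}

\subsection{Subschemes of the plane}

For a nonzero form $Q$, the \emph{residual scheme} $\Res_Q(Y)$ is defined by the ideal $I(Y):Q$. A finite scheme $Z$ is \emph{independent in degree $m$} if $H_Z(m)$ equals its length. The empty scheme is independent in every degree. When $\dim V=3$, we use the following standard facts.

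\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} If $\deg Q=\gamma\ge1$ and $t\ge0$, then
\[
\gamma(t-\gamma/2)\le H_{\VV(Q)}(t)\le\gamma t+1.
\]
This follows from $H_{\VV(Q)}(t)=\dim S_t-\dim S_{t-\gamma}$.
\item\label{P2} If $Q$ and $f$ are coprime forms of degrees $\gamma,t\ge1$, then every subscheme of $\VV(Q,f)$ is independent in all degrees $m\ge\gamma+t-2$.
\item\label{P3} If $Z$ is independent in degree $m\ge0$, then $I(Z)$ is generated in degrees at most $m+1$~\cite[Section~1.8]{Laz}. So $I(Z)_{m+1}$ has finite base locus. By Bertini's theorem, its general member is squarefree and coprime to any given nonzero form.
\item\label{P4} If $Y\cap\VV(Q)$ and $\Res_Q(Y)$ are finite and independent in degrees $m$ and $m-\deg Q$, respectively, then $Y$ is finite and independent in degree $m$. This is the Horace method~\cite{Hirschowitz}. It follows from the exact sequence
\[
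0\to\cO_{\Res_Q(Y)}(-\deg Q)\to\cO_Y\to\cO_{Y\cap\VV(Q)}\to0.
\]
\end{enumerate}

We also need a standard bound on saturation. A proof is included in Appendix~\ref{app}.

\begin{lemma}\label{lem:saturation}
Let $\dim V=3$ and $k\ge1$, and let $W\subseteq S_k$ be a subspace. Then $I(\VV(W))_m=S_{m-k}W$ for all $m\ge3k-2$.
\end{lemma}

\section{A lower bound from nonreduced schemes}\label{sec:lower}

In this section $V$ has any dimension. We fix an integer $k\le d$ and a closed subscheme $Y\subseteq\PP(V)$ with
\[
\Ann(T)_k\subseteq I(Y).
\]
This hypothesis passes to closed subschemes of $Y$.

\begin{theorem}\label{thm:lower}
Let $1\le j\le k$.
\begin{enumerate}
\item We have
\[
R\ge H_Y(j)+\bigl(\lfloor k/j\rfloor-1\bigr)\bigl(H_Y(j)-H_{Y_\red}(j)\bigr).
\]
\item Let $Q$ be a nonzero form of degree $\gamma\ge1$, and let $L=\Res_Q(Y)\cap\VV(Q)$. Then
\[
R\ge\frac{k-j+1}{\gamma}\,H_L(j).
\]
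\end{enumerate}
\end{theorem}

For example, let $T$ correspond to $x^{d-1}y$. We may take $Y$ to be a tangent vector and $k=d-1$. Part (i) with $j=1$ then gives the exact bound $R\ge d$.

Both parts come from one lemma, for which we pass to an affine chart. We may assume $Y\ne\emptyset$. Let $x\in S_1$ be general, so that it is a nonzerodivisor on $S/I(Y)$. Put
\[
B=S/\bigl(I(Y)+(x-1)\bigr),\qquad \ev:S\to B,\qquad B_t=\ev(S_t),
\]
where $\ev$ is the quotient map. Then $1\in B_0\subseteq B_1\subseteq\cdots$. The kernel of $\ev$ on $S_t$ is $I(Y)_t$, so $\dim B_t=H_Y(t)$. Multiplying by $x^{k-t}$ shows that $\Ann(T)_t\subseteq I(Y)$ for all $t\le k$. Thus $\ev$ induces surjections $A_t\to B_t$ for $t\le k$.

\begin{lemma}\label{lem:iteration}
Let $0\le j\le k$, let $\gamma\ge1$, and let $\fb\subseteq B$ be a linear subspace. Suppose that
\[
\dim(B_\gamma U\cap\fb)\ge w
\]
for every finite-dimensional subspace $U\subseteq B$ with $B_j\subseteq U+\fb$. Then
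\[
R\ge H_Y(j)+\Bigl\lfloor\frac{k-j}{\gamma}\Bigr\rfloor w.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor(k-j)/\gamma\rfloor$. For $0\le i\le m$ we construct subspaces $E_i\subseteq A_{j+i\gamma}$ with
\begin{equation}\label{eq:invariant}
B_j\subseteq\ev(E_i)+\fb,
\end{equation}
starting from $E_0=A_j$. Given $E_i$, let $K_i=\{f\in E_i:\ev(f)\in\fb\}$. Lemma~\ref{lem:substitution}(ii) gives a decomposition $E_i=K_i\oplus E_i'$ with
\[
r(E_i')\le r(E_i)-\dim K_i.
\]
Since $\ev(K_i)\subseteq\fb$, we still have $B_j\subseteq\ev(E_i')+\fb$.

If $i<m$, put $E_{i+1}=S_\gamma E_i'$. Then $r(E_{i+1})\le r(E_i')$ by Lemma~\ref{lem:substitution}(i). The space $\ev(E_{i+1})=B_\gamma\ev(E_i')$ contains $\ev(E_i')$, so \eqref{eq:invariant} persists. The hypothesis, applied to $U=\ev(E_i')$, gives $\dim K_{i+1}\ge w$.

Combining these inequalities,
\[
R\ge r(E_0)\ge\dim K_0+mw+\dim E_m'.
\]
Finally, $\dim K_0\ge\dim(B_j\cap\fb)$ and $\dim E_m'\ge\dim\bigl((B_j+\fb)/\fb\bigr)$. These two lower bounds add up to $H_Y(j)$.
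\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), let $\fb$ be the nilradical of $B$, and take $\gamma=j$. If $B_j\subseteq U+\fb$, then $U$ contains an element $u\in1+\fb$, which is a unit. Hence $B_jU\cap\fb$ contains $u(B_j\cap\fb)$. This space has dimension $H_Y(j)-H_{Y_\red}(j)$, and Lemma~\ref{lem:iteration} gives (i).

For (ii), we may assume $L\ne\emptyset$. Every ideal $J$ satisfies $(J+(Q^2)):Q=(J:Q)+(Q)$. So after replacing $Y$ by $Y\cap\VV(Q^2)$, we have $L=\Res_Q(Y)$, and $q=\ev(Q)$ satisfies $q^2=0$. Take $\fb=qB$. If $B_j\subseteq U+\fb$, then multiplication by $q$ gives
\[
qB_j\subseteq qU\subseteq B_\gamma U\cap\fb.
\]
Since $\dim qB_j=H_L(j)\le H_Y(j)$, Lemma~\ref{lem:iteration} yields
\[
R\ge\Bigl(1+\Bigl\lfloor\frac{k-j}{\gamma}\Bigr\rfloor\Bigr)H_L(j)\ge\frac{k-j+1}{\gamma}\,H_L(j).\qedhere
\]
\end{proof}

\section{The construction of a symmetric decomposition}\label{sec:construction}

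From now on $\dim V=3$. Put
\[
k=\lceil d/3\rceil,\qquad X=\VV(\Ann(T)_k)\subseteq\PP^2,
\]
so that $3k-2\le d\le3k$. Let $\Gamma$ be the set of isolated reduced $\FF$-points of $X$, and write $X=\Gamma\sqcup X'$. Call a plane curve \emph{admissible} if it is reduced and its $\FF$-points are Zariski dense in it. Over $\CC$, every reduced curve is admissible. We regard the empty set as an admissible curve of degree $0$.

The proof has three steps. We first reduce the theorem to finding an admissible curve of small degree through $X'$. Theorem~\ref{thm:lower}(i) then provides a curve of small degree, which may have multiple components. Finally, Theorem~\ref{thm:lower}(ii) shows that the nonreduced structure of $X'$ along each multiple component is short. This lets us replace the extra copies of those components by one reduced curve.

\subsection{Lemmas for the proof of Theorem~\ref{thm:main}}

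\begin{lemma}\label{lem:reduction}
We have $|\Gamma|\le4R$. If $X'$ lies on an admissible curve of degree $e$, then
\[
\srk(T)\le|\Gamma|+ed+1.
\]
\end{lemma}

\begin{proof}
For the first claim, assume $\Gamma\ne\emptyset$. Then $\Ann(T)_k\ne0$, and we write $\Ann(T)_k=GW$, where the forms in $W$ have no common factor. The points of $\Gamma$ are isolated in $X$, so they do not lie on $\VV(G)$. Hence $W$ vanishes on $\Gamma$, and it contains two coprime forms of positive degree at most $k$. By~\ref{P2}, $\Gamma$ is independent in degree $2k-2$.

Choose an affine chart containing $\Gamma$, with coordinates $y,z$, and a graded monomial order. The standard monomials of the ideal of $\Gamma$ are closed under taking divisors, and exactly $H_\Gamma(t)$ of them have degree at most $t$. So there are $|\Gamma|$ of them, all of degree at most $2k-2$. The map
\[
y^az^b\longmapsto y^{\lfloor a/2\rfloor}z^{\lfloor b/2\rfloor}
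\]
is at most four-to-one, and it sends them to standard monomials of degree at most $k$. Thus $|\Gamma|\le4H_\Gamma(k)\le4R$ by~\eqref{eq:flattening}.

For the second claim, let $C$ be the curve. The reduced scheme $C\cup\Gamma$ contains $X$, and $I(X)_d\subseteq\Ann(T)$ by Lemma~\ref{lem:saturation}. Lemma~\ref{lem:apolarity} and~\ref{P1} give
\[
\srk(T)\le H_{C\cup\Gamma}(d)\le|\Gamma|+ed+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:initial}
Let $\FF=\CC$ and $0\le j\le k$. If $I(X')_j=0$, then $R\ge k(j+2)/6$.
\end{lemma}

\begin{proof}
Put $N=H_{X'}(j)=(j+1)(j+2)/2$ and $u=H_{X'_\red}(j)$.

\emph{Case 1: $u\le2N/3$.} Then $j\ge1$. Theorem~\ref{thm:lower}(i), applied to $X'$, gives
\[
R\ge N+\bigl(\lfloor k/j\rfloor-1\bigr)\frac N3\ge\frac{Nk}{3j}\ge\frac{k(j+2)}6.
\]

\emph{Case 2: $u>2N/3$.} Choose points $p_1,\dots,p_u\in X'$ and forms $f_1,\dots,f_u\in S_j$ such that $f_i(p_l)\ne0$ exactly when $i=l$. Since $X'$ has no isolated reduced points, it contains a scheme $\tau_i$ of length two supported at $p_i$. Let $Y=\bigcup_i\tau_i$ and $\gamma=2j+1$. The forms in $f_i^2S_1$ restrict onto all functions on $\tau_i$, and they vanish on the other $\tau_l$. Hence $H_Y(\gamma)=2u$ and $H_{Y_\red}(\gamma)=u$.

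If $\gamma\le k$, Theorem~\ref{thm:lower}(i) gives $R\ge(\lfloor k/\gamma\rfloor+1)u$. If $\gamma>k$, then $R\ge u$ by~\eqref{eq:flattening}. In either case,
\[
R\ge\frac{uk}{\gamma}>\frac{k(j+1)(j+2)}{3(2j+1)}\ge\frac{k(j+2)}6.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:horace}
Let $P=P_0Q_1\cdots Q_r\in I(X')$ be a nonzero form, where $r\ge1$ and the $Q_i$ are irreducible over $\FF$. Let $Z=\Res_{P_0}(X')$ and $t\ge1$. Suppose that for each $i$, some form of degree $t$ not divisible by $Q_i$ vanishes on $Z\cap\VV(Q_i)$. Then $Z$ is finite and independent in degree $\deg P-\deg P_0+t-2$.
\end{lemma}

\begin{proof}
Put $Z_0=Z$ and $Z_i=\Res_{Q_i}(Z_{i-1})$, so that $Z_r=\emptyset$. Put
\[
m_i=\deg(Q_{i+1}\cdots Q_r)+t-2.
\]
The scheme $Z_{i-1}\cap\VV(Q_i)$ is contained in $Z\cap\VV(Q_i)$. By~\ref{P2}, it is finite and independent in degree $m_{i-1}\ge\deg Q_i+t-2$. Descending induction with~\ref{P4} now shows that each $Z_i$ is finite and independent in degree $m_i$.
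\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} over $\CC$}

Suppose first that $R\ge k(k+2)/13$. Then \eqref{eq:deparis} and $d\le3k$ give
\[
\srk(T)\le\frac{9k(k+2)+1}4\le30R.
\]
If $X'=\emptyset$, then $\srk(T)\le4R+1$ by Lemma~\ref{lem:reduction}. So we may assume that $X'\ne\emptyset$ and
\[
\rho:=\frac Rk<\frac{k+2}{13}.
\]
Since $R\ge1$, this forces $k\ge3$.

Let $P\in I(X')$ be a nonzero form of least degree $a\ge1$. Lemma~\ref{lem:initial} with $j=k$ shows that $a\le k$. The same lemma with $j=a-1$ gives
\[
a+1\le6\rho.
\]
Put $t=\lceil a/4+3\rho/2\rceil$. Then $t<3\rho+3/4$, and since $k\ge3$,
\begin{equation}\label{eq:room}
k-t+1>\frac{10k}{13}-\frac{11}{52}\ge\frac{2k}3.
\end{equation}
In particular, $1\le t\le k$.

Write $P=P_0Q_1\cdots Q_r$, where $P_0$ is the product of the distinct irreducible factors of $P$ and the $Q_i$ are irreducible. Let $Q$ be one of the $Q_i$. Since $Q^2$ divides $P$, its degree $\gamma$ is at most $a/2$. We claim that some form of degree $t$ not divisible by $Q$ vanishes on
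\[
L=\Res_Q(X')\cap\VV(Q).
\]
If not, then $H_L(t)=H_{\VV(Q)}(t)\ge\gamma(t-\gamma/2)$ by~\ref{P1}. Theorem~\ref{thm:lower}(ii) and~\eqref{eq:room} would give
\[
R\ge(k-t+1)(t-\gamma/2)>\frac{2k}3\cdot\frac{3\rho}2=R.
\]
This contradiction proves the claim.

Let $Z=\Res_{P_0}(X')$. Since $Q$ divides $P_0$, we have $Z\cap\VV(Q)\subseteq L$. So if $r\ge1$, Lemma~\ref{lem:horace} applies. By~\ref{P3}, there is then a squarefree form $G\in I(Z)$, coprime to $P_0$, of degree $a-\deg P_0+t-1$. The product $P_0G$ is squarefree and lies in $I(X')$. If $r=0$, then $P$ itself is squarefree.

In both cases, $X'$ lies on a reduced curve of degree
\[
e\le a+t-1<\frac{5a}4+\frac{3\rho}2\le9\rho-\frac54.
\]
Lemma~\ref{lem:reduction} now gives
\[
\srk(T)\le4R+(e+1)d\le4R+9\rho\cdot3k=31R.
\]
This proves the complex case. \qed

\section{The real case}

Now let $\FF=\RR$, with $k$, $X$, $\Gamma$ and $X'$ as in Section~\ref{sec:construction}. Two new things can happen. The scheme $X'$ may contain isolated reduced points that are not real, and a curve through $X'$ may have components with few real points. We treat these in turn.

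\subsection{Two further lower bounds}

\begin{lemma}\label{lem:realinitial}
Let $0\le j\le k$. If $I(X')_j=0$, then $R\ge k(j+2)/10$.
\end{lemma}

\begin{proof}
Define $N$ and $u$ as in Lemma~\ref{lem:initial}. If $u\le4N/5$, then $j\ge1$, and Theorem~\ref{thm:lower}(i) gives $R\ge Nk/(5j)\ge k(j+2)/10$.

Suppose $u>4N/5$. A closed point has residue field $\RR$ or $\CC$, so it imposes at most two conditions on $S_j$. Choosing points one at a time, we obtain closed points $p_1,\dots,p_m\in X'$ with $m\ge u/2$, and forms $f_i\in S_j$ that vanish at $p_1,\dots,p_{i-1}$ but not at $p_i$. If $p_i$ is not real, put $\tau_i=p_i$. If $p_i$ is real, let $\tau_i\subseteq X'$ be a scheme of length two supported at $p_i$.

Let $Y=\bigcup_i\tau_i$ and $\gamma=2j+1$, and use the notation of Section~\ref{sec:lower}. The ring $B$ is a product of $m$ factors, each isomorphic to $\CC$ or to $\RR[\varepsilon]/(\varepsilon^2)$. The space $f_i^2S_1$ maps onto the $i$th factor and to zero in the earlier ones. Hence $B_\gamma=B$.

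Let $\fb$ be the sum of the $m$ lines $\RR\sqrt{-1}$ or $\RR\varepsilon$ in these factors. Every element of $1+\fb$ is a unit. So $B_\gamma\subseteq U+\fb$ implies $B_\gamma U=B$. If $\gamma\le k$, Lemma~\ref{lem:iteration} with starting degree $\gamma$ and $w=m$ gives $R\ge(\lfloor k/\gamma\rfloor+1)m$. If $\gamma>k$, then $R\ge u\ge m$ by~\eqref{eq:flattening}. In either case,
\[
R\ge\frac{mk}\gamma\ge\frac{2Nk}{5(2j+1)}\ge\frac{k(j+2)}{10}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:definite}
Let $Q$ be an irreducible real form of degree $\gamma$ with only finitely many real zeros in $\PP^2$. Let $L\subseteq X\cap\VV(Q)$ be a closed subscheme, and let $0\le j\le k$. Then
\[
R\ge\Bigl\lfloor\frac{k-j}{2\gamma}\Bigr\rfloor\bigl(H_L(j)-\gamma^2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $L\ne\emptyset$. Write $T=\sum_{p=1}^Rv_{p,1}\otimes\dots\otimes v_{p,d}$ with real vectors, and let $\Sigma$ be the set of real zeros of $Q$. We use the notation of Section~\ref{sec:lower} with $Y=L$, choosing $x$ nonzero on $\Sigma$ and on every $v_{p,l}$. Put $\beta=2\gamma$.

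\emph{Step 1: the real zeros.} Note that $\gamma\ge2$. Let $Q'$ be a nonzero partial derivative of $Q$, which is coprime to $Q$. Each point of $\Sigma$ is singular on $\VV(Q)$, because a smooth real point lies on a real arc. Thus $\Sigma\subseteq\VV(Q,Q')$. By~\ref{P2} and~\ref{P3}, the ideal $\mathfrak m=\ev(I(\Sigma))$ of $B$ is generated by $\ev(I(\Sigma)_\beta)$. We claim that
\begin{equation}\label{eq:socle}
\dim\{b\in B:\mathfrak mb=0\}\le\gamma^2.
\end{equation}
Let $\mathfrak a$ be the preimage of this ideal in the one-dimensional domain $D=S/(Q,x-1)$. The left side of~\eqref{eq:socle} is at most $\dim\mathfrak a/Q'\mathfrak a$. If $\mathfrak a\ne0$, then $D/\mathfrak a$ is finite-dimensional, so $\dim\mathfrak a/Q'\mathfrak a=\dim D/Q'D$. This is at most $\gamma(\gamma-1)$ by B\'ezout's theorem, which proves the claim.

\emph{Step 2: functions on the terms.} Let $\varphi$ be a multilinear form in some of the tensor factors. Define $\hat\varphi\in\RR^R$ by letting $\hat\varphi_p$ be the value of $\varphi$ on the corresponding vectors $v_{p,l}/x(v_{p,l})$. Define the polynomial $\bar\varphi(v)=\varphi(v,\dots,v)$. Let $U_t\subseteq\RR^R$ consist of the vectors $\hat\varphi$, where $\varphi$ is multilinear in the first $t$ factors.

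Since $T$ is symmetric, its contraction with such a $\varphi$ is $\bar\varphi\circ T$. This contraction vanishes if $\hat\varphi=0$. So for $t\le k$ there is a well-defined surjection
\[
\pi_t:U_t\to B_t,\qquad\hat\varphi\mapsto\ev(\bar\varphi).
\]
If $t+\beta\le k$ and $\psi$ is multilinear in the factors $t+1,\dots,t+\beta$, then
\begin{equation}\label{eq:multiplicative}
\pi_{t+\beta}(u\hat\psi)=\pi_t(u)\ev(\bar\psi)\qquad\text{for all }u\in U_t,
\end{equation}
where vectors are multiplied coordinatewise.

\emph{Step 3: growth over $\beta$ factors.} Fix $t$ with $t+\beta\le k$. Call an index $p$ \emph{exceptional} if $v_{p,t+1},\dots,v_{p,t+\beta}$ all represent the same point of $\Sigma$. Let $\Theta$ be the space of multilinear forms $\psi$ in these factors such that $Q$ divides $\bar\psi$.

If $p$ is exceptional, then $\hat\psi_p=0$ for all $\psi\in\Theta$. If $p$ is not exceptional, then some $\psi\in\Theta$ has $\hat\psi_p\ne0$. Indeed, if two of the vectors are not proportional, take a suitable $\psi$ alternating in those two factors. Otherwise take $\psi$ symmetric with $\bar\psi=x^\gamma Q$. So for general $\theta\in\Theta$, the vector $\hat\theta$ vanishes exactly at the exceptional indices.

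Let $U^0\subseteq U_t$ consist of the vectors supported on exceptional indices. It is the kernel of multiplication by $\hat\theta$ on $U_t$, and it meets $\hat\theta U_t$ trivially. Therefore
\[
\hat\theta U_t\oplus U^0\subseteq U_{t+\beta}
\]
has dimension $\dim U_t$. By~\eqref{eq:multiplicative}, $\pi_{t+\beta}$ kills the first summand and maps the second onto $\pi_t(U^0)$.

For $g\in I(\Sigma)_\beta$, the symmetric form $\psi$ with $\bar\psi=g$ satisfies $\hat\psi U^0=0$. So $\mathfrak m\,\pi_t(U^0)=0$, again by~\eqref{eq:multiplicative}. Since $\pi_{t+\beta}$ is onto, \eqref{eq:socle} gives
\[
\dim U_{t+\beta}-\dim U_t\ge H_L(t+\beta)-\gamma^2.
\]
Sum this over $t=j,j+\beta,j+2\beta,\dots$ with $t+\beta\le k$. The lemma follows because $H_L$ is nondecreasing and each $U_t$ has dimension at most $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} over $\RR$}

Lemma~\ref{lem:apolarity} with $Y=\PP^2$ gives $\srk(T)\le\binom{3k+2}2$. This is at most $406$ for $k\le9$, and at most $5k^2$ for $k\ge10$. So the theorem holds if $R\ge k^2/80$. It also holds if $X'=\emptyset$, by Lemma~\ref{lem:reduction}. Assume therefore that $X'\ne\emptyset$ and $\rho:=R/k<k/80$.

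Let $P\in I(X')$ be a nonzero form of least degree $a$. Lemma~\ref{lem:realinitial} gives $a\le k$, and then $a+1\le10\rho$. Put $t=\lceil19\rho\rceil$, so that $1\le t\le k$.

Let $P_0$ be the product of the distinct irreducible factors of $P$ that have infinitely many real zeros in $\PP^2$. Then $\VV(P_0)$ is admissible. Write $P=P_0Q_1\cdots Q_r$ with irreducible $Q_i$, and let $Z=\Res_{P_0}(X')$. Let $Q$ be one of the $Q_i$, of degree $\gamma\le10\rho$. Suppose that $Q$ divides every form of degree $t$ vanishing on $L=Z\cap\VV(Q)$. Then $H_L(t)\ge\gamma(t-\gamma/2)$ by~\ref{P1}.

\emph{Case 1: $Q$ divides $P_0$.} Then $L\subseteq\Res_Q(X')\cap\VV(Q)$, and Theorem~\ref{thm:lower}(ii) gives
\[
R\ge(k-t+1)(t-\gamma/2)>\frac k2\cdot14\rho>R.
\]

\emph{Case 2: $Q$ has finitely many real zeros.} We have $H_L(t)-\gamma^2\ge\gamma(t-3\gamma/2)\ge4\gamma\rho$. Also $k-t-2\gamma+1>k-39\rho>k/2$. Lemma~\ref{lem:definite} gives
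\[
R\ge\frac{k-t-2\gamma+1}{2\gamma}\cdot4\gamma\rho>R.
\]

Both cases are impossible. So if $r\ge1$, Lemma~\ref{lem:horace} shows that $Z$ is finite and independent in degree $m=a-\deg P_0+t-2$. By~\ref{P3}, the linear system $I(Z)_{m+2}$ has finite base locus and contains $hS_1$ for some nonzero form $h$. It therefore defines a birational map. By Bertini's theorem, a Zariski general member is irreducible over $\CC$ and coprime to $P_0$.

For a general linear form $\ell$, the member $h\ell$ has a smooth real zero. So do all members in a Euclidean neighbourhood of it. Choose a Zariski general $G$ in that neighbourhood. Then $\VV(P_0G)$ is admissible and contains $X'$. If $r=0$, we take $\VV(P)$ instead.

In both cases, $X'$ lies on an admissible curve of degree $e\le a+t\le29\rho$. Lemma~\ref{lem:reduction} gives
\[
\srk(T)\le4R+29\rho\cdot3k+1\le92R.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

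\medskip
The two proofs also identify the order of magnitude of the ranks.

\begin{corollary}\label{cor:formula}
Let $\FF\in\{\RR,\CC\}$, and let $T\in(\FF^3)^{\otimes d}$ be symmetric and nonzero. Let $e$ be the least degree of an admissible curve containing $X'$, or $\infty$ if there is none. Put $\mu=|\Gamma|+d\min(e,d)$. Then
\[
\frac{\mu}{724}\le\rk_\FF(T)\le\rk_{\mathrm s,\FF}(T)\le\mu+2.
\]
\end{corollary}

\begin{proof}
If $e\le d$, the upper bound follows from Lemma~\ref{lem:reduction}. Otherwise use $\srk(T)\le\binom{d+2}2\le d^2+2$.

For the lower bound, recall that $|\Gamma|\le4R$. If $R\ge k^2/80$, then $d^2\le720R$. If $R<k^2/80$, the proofs above give $ed\le87R$ over either field.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:saturation}}\label{app}

We use the standard Koszul argument; compare~\cite[Appendix~B]{Laz}. The case $W=0$ is trivial. If $W=GW'$ with $\deg G=g$, then $I(\VV(W))=G\cdot I(\VV(W'))$ and $m-g\ge3(k-g)-2$. The claim is clear if $W'$ consists of constants. So we may assume that the forms in $W$ have no common factor, and hence that $\VV(W)$ is finite. Let $\mathcal I$ be its ideal sheaf.

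Put $K_p=\Lambda^pW\otimes\cO_{\PP^2}(m-pk)$, and consider the Koszul complex
\[
\cdots\to K_3\to K_2\to K_1\to\mathcal I(m)\to0.
\]
The map from $K_1$ is onto, and the complex is exact away from $\VV(W)$. Let $N_p\subseteq K_p$ be the kernel of the map leaving $K_p$. We must show that $H^0(K_1)\to H^0(\mathcal I(m))$ is onto. For this it suffices to prove $H^1(N_1)=0$.

The cokernel of $K_3\to N_2$ has finite support, so $H^2(K_3)\to H^2(N_2)$ is onto. Since $m-3k\ge-2$, we have $H^2(K_3)=0$, and hence $H^2(N_2)=0$. Together with $H^1(K_2)=0$, this gives $H^1(K_2/N_2)=0$. Finally, $K_2/N_2$ is a subsheaf of $N_1$ whose quotient has finite support. Thus $H^1(N_1)=0$. \qed

\begin{thebibliography}{99}\small

\bibitem{BB} E.~Ballico and A.~Bernardi. Curvilinear schemes and maximum rank of forms. arXiv:1210.8171.

\bibitem{BT} J.~Buczy\'nski and Z.~Teitler. Some examples of forms of high rank. \emph{Collect. Math.} 67 (2016). arXiv:1503.08253.

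\bibitem{CCCGW} E.~Carlini, M.~V.~Catalisano, L.~Chiantini, A.~V.~Geramita, and Y.~Woo. Symmetric tensors: rank, Strassen's conjecture and $e$-computability. arXiv:1506.03176.

\bibitem{CGLM} P.~Comon, G.~Golub, L.-H.~Lim, and B.~Mourrain. Symmetric tensors and symmetric tensor rank. \emph{SIAM J. Matrix Anal. Appl.} 30 (2008).

\bibitem{DeParis} A.~De~Paris. The asymptotic leading term for maximum rank of ternary forms of a given degree. \emph{Linear Algebra Appl.} 500 (2016). arXiv:1510.08048.

\bibitem{Draisma} J.~Draisma. Erratum: A counterexample to Comon's conjecture. \emph{SIAM J. Appl. Algebra Geom.} 8 (2024).

\bibitem{Friedland} S.~Friedland. Remarks on the symmetric rank of symmetric tensors. \emph{SIAM J. Matrix Anal. Appl.} 37 (2016).

\bibitem{HJKKS} K.~Han, J.-H.~Ju, T.~Kim, Y.~Kim, and S.~Sim. Ranks of monomials and elementary symmetric polynomials. arXiv:2612.34894.

\bibitem{Hirschowitz} A.~Hirschowitz. La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables. \emph{Manuscripta Math.} 50 (1985).

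\bibitem{HK} J.~E.~Hopcroft and L.~R.~Kerr. On minimizing the number of multiplications necessary for matrix multiplication. \emph{SIAM J. Appl. Math.} 20 (1971).

\bibitem{Laz} R.~Lazarsfeld. \emph{Positivity in Algebraic Geometry I}. Springer, 2004.

\bibitem{Li1} J.~Li. The Comon rank gap of a third-order symmetric tensor can exceed one. arXiv:2610.01660.

\bibitem{Li2} J.~Li. Rank additivity and Comon's conjecture for real Hankel tensors. arXiv:2611.13823.

\bibitem{Lovitz} B.~Lovitz. A $27\times27\times27$ counterexample to Comon's conjecture. arXiv:2609.28292.

\bibitem{Seigal} A.~Seigal. Ranks and symmetric ranks of cubic surfaces. \emph{J. Symbolic Comput.} 101 (2020).

\bibitem{Shitov18} Y.~Shitov. A counterexample to Comon's conjecture. \emph{SIAM J. Appl. Algebra Geom.} 2 (2018).

\bibitem{Shitov20} Y.~Shitov. Comon's conjecture over the reals. viXra:2009.0134.

\bibitem{Shitov24} Y.~Shitov. Higher rank substitutions for tensor decompositions II. Comon's conjecture. Preprint, 2024.

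\bibitem{WS} K.~Wang and A.~Seigal. Lower bounds on the rank and symmetric rank of real tensors. \emph{J. Symbolic Comput.} 118 (2023).

\bibitem{ZHQ} X.~Zhang, Z.-H.~Huang, and L.~Qi. Comon's conjecture, rank decomposition, and symmetric rank decomposition of symmetric tensors. \emph{SIAM J. Matrix Anal. Appl.} 37 (2016).

\end{thebibliography}
\end{document}
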